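\documentclass[twoside, pagesize]{scrartcl}
\usepackage{enumerate}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper, left=3cm, right=3cm, top=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{defn}[proposition]{Definition}
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{thm}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\vth}{v_{\mathrm{th}}}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\TV}{TV}

\begin{document}
\title{The Value and the Exact Range of $(s,S)$ Strategies in L\'evy Driven Long Term Average Impulse Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
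\maketitle

\begin{abstract}
We consider long term average impulse control of a L\'evy process with positive mean. Christensen and Sohr obtained optimal $(s,S)$ strategies when an auxiliary function is unimodal. We determine the value without any assumption on the shape of the data. For non-monotone processes with unbounded upward jumps we replace unimodality by a necessary and sufficient condition. We also find the processes for which $(s,S)$ strategies achieve the value. They do so for all data if and only if the process is skip-free upwards, and for all quasi-convex inventory costs if and only if it is skip-free in at least one direction.
\end{abstract}

\section{Introduction}
When every intervention carries a fixed cost, the simplest way to run a stock or a renewable resource is an $(s,S)$ strategy: wait until the level reaches $S$, then reset it to $s$. In discrete time inventory theory such rules are optimal for convex costs \cite{Sc} and, for nonnegative demand, for quasi-convex costs \cite{Ve}. The continuous time literature is surveyed in \cite{PS}. Very general costs have been treated for renewal demand \cite{PJN} and for diffusions \cite{HSZ,HSZ2}, and abstract existence results for ergodic Markov processes are given in \cite{PaSt}.

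For L\'evy processes, Yamazaki \cite{Ya} solved a discounted problem with one sided jumps. The work closest to ours is that of Christensen and Sohr \cite{CS}, who allow two sided jumps and use the long term average criterion. Following \cite{CSa}, they represent the data by a function of the running maximum, and they obtain an optimal $(s,S)$ strategy if this function is unimodal. The limit of vanishing fixed costs is studied in \cite{CST}, and discounted singular control of general L\'evy processes in \cite{NY,MMO}. These results on L\'evy processes give sufficient conditions, and each rests on a convexity or monotonicity assumption.

Here we ask what is true without such an assumption. We express the value for arbitrary data through the two Wiener--Hopf factors. We give a criterion for $(s,S)$ optimality that is sufficient for every L\'evy process and necessary for a large class. We then classify the processes for which $(s,S)$ strategies suffice in general, in inventory control and in harvesting. Along the way we correct two statements of \cite{CS}, on the restarting point and on the reduction to a single stopping problem. Our proofs do not rely on the results of that paper, which we number as in its arXiv version.

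\subsection{Structure of the article}
Section \ref{sec:main} states the results and Section \ref{sec:setup} sets up the problem. Section \ref{sec:cycles} reduces it to cycles and proves the formula for the value. The criterion is proved in Section \ref{sec:direct}. Section \ref{sec:restart} concerns the restarting point and Section \ref{sec:disc} the class of strategies. The classification is proved in Section \ref{sec:appl}.

\section{Main Results}\label{sec:main}
Let $X$ be a L\'evy process with L\'evy measure $\Pi$ and $\mu:=\E X_1\in(0,\infty)$. The state space $B$ is the smallest closed subgroup of $\R$ in which $X$ takes its values. After rescaling, $B=\R$ or $B=\Z$. Functions, intervals and restarting points are always taken in $B$. On $\Z$, $dz$ is counting measure, $\gamma'(z):=\gamma(z+1)-\gamma(z)$ and $d\gamma:=\gamma'\,dz$. The problem is
\[
v=\sup\ \liminf_{T\to\infty}\frac1T\,\E_x\Big(\sum_{n:\sigma_n\le T}\big(\gamma(\eta_n)-\gamma(\xi_n)-K\big)-\int_0^Th(Y_t)\,dt\Big).
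\]
At time $\sigma_n$ the controlled process $Y$ is shifted from $\eta_n$ to $\xi_n\le\eta_n$. The payoff $\gamma$ is nondecreasing, the running cost $h$ is nonnegative, and $K>0$. The supremum is over strategies satisfying a transversality condition, without which the problem can degenerate (Sections \ref{sec:control} and \ref{sec:disc}). We write $\vth$ for the supremum over $(s,S)$ strategies, which shift to $s$ whenever the state is at least $S>s$.

Let $W:=-\inf_{t\ge0}X_t$ for $X_0=0$, and let $\iota$ be the law of $-W$. Then $W$ is distributed as $D_{\mathbf e}$, where $D$ is the descending ladder height process with its killing removed and $\mathbf e$ is an independent standard exponential time. Let $H$ be the ascending ladder height process, normed by $\E H_1=\mu$, with drift $\delta$, L\'evy measure $\Pi_H$ and potential measure $U$. Let $O$ have the stationary overshoot law
\[
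\chi(dz):=\mu^{-1}\big(\delta\,\delta_0(dz)+\Pi_H((z,\infty))\,dz\big),\qquad z\ge0 .
\]
For a function $j$ we write
\[
\hat j(x):=\E j(x-W),\qquad Uj(x):=\int j(x+z)\,U(dz),\qquad U_yj:=U(j\one_{(-\infty,y)}).
\]
Finally, $\tau_y:=\inf\{t\ge0: X_t\ge y\}$ and $\kappa(x):=1+\E_x\int_0^{\tau_0}(1+h(X_t))\,dt$.

\subsection{Arbitrary data}
Call $(m,g)$ a \emph{balanced pair} if $m$ is a probability measure, $g$ is a right continuous probability density of finite total variation $\TV(g)$, and
\[
m*\chi=g*\iota,\qquad \int h\,dm+\int\kappa\,(dg)^+<\infty .
\]
Here $(dg)^+$ is the positive part of the measure $dg$, which on $\Z$ has the masses $g(z)-g(z-1)$.

\begin{thm}\label{thm:value}
For all $X$, $\gamma$, $h$ and $K$,
\[
v=\sup_{(m,g)\ \mathrm{balanced}}\Big\{\mu\int g\,d\gamma-\int h\,dm-\frac{K\mu}{2}\TV(g)\Big\}.
\]
\end{thm}
In this formula $m$ is the long run law of the controlled process, and $\mu g(z)$ is the rate at which impulses cross the level $z$. The proof constructs nearly optimal strategies from balanced pairs.

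\subsection{A criterion for $(s,S)$ strategies}
A \emph{maximum representation} is a continuous function $\phi$ with
\begin{equation}\label{eq:rep}
\E_x\Big(\gamma(X_{\tau_y})-\int_0^{\tau_y}h(X_t)\,dt\Big)-\gamma(x)=\E_x\int_0^{\tau_y}\phi\Big(\sup_{r\le t}X_r\Big)dt\qquad(x<y).
\end{equation}
Thus $-\phi$ is the function $f$ of \cite{CS}. If $\gamma'$ is bounded and continuous and $\hat h$ is continuous, then Dynkin's formula for $H$ and \eqref{eq:occ} below give
\begin{equation}\label{eq:phi}
\phi(x)=\mu\,\E\gamma'(x+O)-\hat h(x).
\end{equation}

\begin{thm}\label{thm:crit}
Let $\phi$ be a maximum representation and $\rho:=\vth$.
\begin{enumerate}[(i)]
\item If $\phi$ is quasi-concave, then $v=\vth$.
\item Suppose $\limsup_{|x|\to\infty}\phi(x)<\rho$. Then the supremum $\vth$ is attained. Let $S$ be the least point with $\phi\le\rho$ on $[S,\infty)$, and put $u:=U_S(\phi-\rho)$ and $k:=(\rho-\phi)\one_{[S,\infty)}$. We have $v=\vth$ if
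\begin{align}
u(z)-u(x)&\le K&&\text{for all }z\le x,\tag{C1}\label{C1}\\
k(x)&\ge e^{-t}\,\E k(x-D_t)&&\text{for all }x\text{ and all }t>0.\tag{C2}\label{C2}
\end{align}
\end{enumerate}
Assume in addition that $X$ is not a subordinator and has unbounded upward jumps.
\begin{enumerate}[(i)]\setcounter{enumi}{2}
\item In the situation of (ii), $v=\vth$ holds if and only if \eqref{C1} and \eqref{C2} hold. In that case $(s,S)$ is optimal for every maximizer $s$ of $u$.
\item If $\phi(x)\to-\infty$ as $|x|\to\infty$ and $v=\vth$ for every $K>0$, then $\phi$ is nonincreasing to the right of its largest maximum point.
\end{enumerate}
\end{thm}
Part (i) is the conclusion of \cite{CS}, without strict monotonicity or the existence of two roots. Condition \eqref{C2} does not require $k$ to be monotone. For instance, if $W$ is exponential with parameter $\theta$, it says that $e^{\theta x}k(x)$ is nondecreasing.

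\subsection{The processes for which $(s,S)$ strategies suffice}
We call $X$ \emph{skip-free upwards} if it has no positive jumps (for $B=\R$) or no jumps larger than $1$ (for $B=\Z$). Skip-free downwards is defined symmetrically. We say that $(s,S)$ strategies \emph{suffice} for a class of pairs $(\gamma,h)$ if $v=\vth$ for every pair in the class and every $K>0$.

\begin{thm}\label{thm:class}
\begin{enumerate}[(i)]
\item $(s,S)$ strategies suffice for all $(\gamma,h)$ if and only if $X$ is skip-free upwards. In that case
\[
v=\sup_{s<S}\frac{\mu(\gamma(S)-\gamma(s)-K)-\int_{[s,S)}\hat h(z)\,dz}{S-s}.
\]
\item They suffice for linear $\gamma$ and all quasi-convex $h$ if and only if $X$ is skip-free in at least one direction.
\item Let $X$ not be a subordinator. They suffice for $h=0$ and all $\gamma$ with bounded, continuous, quasi-concave derivative if and only if $\chi$ is log-concave.
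\end{enumerate}
\end{thm}
For linear $\gamma$ and convex $h$ they suffice for every $X$, because $\hat h$ is then convex. By (ii), this fails for quasi-convex $h$ for \emph{every} non-lattice process with jumps of both signs. In (iii), point masses count as log-concave. The ``if'' part of (iii) also holds for subordinators, and we leave the converse open for them.

\section{Setup, toolbox and general results}\label{sec:setup}
\subsection{Notation and prerequisites}
Write $\overline X_t=\sup_{r\le t}X_r$ and $\E e^{i\theta X_1}=e^{\Psi(\theta)}$. A tilde denotes the Fourier transform. We use three standard facts of fluctuation theory; see \cite[Chapters 6 and 7]{Ky}.

First, $\E\tau_y<\infty$, and the occupation measure of $(\overline X,X-\overline X)$ on $[0,\infty)$ is $U\otimes\iota$. Hence
\begin{equation}\label{eq:occ}
\E_x\int_0^{\tau_y}j(\overline X_t)\,dt=U_yj(x),\qquad \E_x\int_0^{\tau_y}j(X_t)\,dt=U_y\hat j(x).
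\end{equation}
For compact $L$ the function $U\one_L$ is bounded.

Second, $\tilde\iota$ has no zeros, and the Wiener--Hopf factorization reads $\Psi(\theta)\tilde\iota(\theta)=\log\E e^{i\theta H_1}$. Put $\Delta(\theta)=i\theta$ on $\R$ and $\Delta(\theta)=e^{i\theta}-1$ on $\Z$. An integration by parts gives
\begin{equation}\label{eq:WH}
\Psi\,\tilde\iota=\mu\,\Delta\,\tilde\chi .
\end{equation}
This form of the factorization is also used in \cite{JS}, for another purpose.

Third, Vigon's formulas \cite{Vi} state that, for Borel sets $J\subseteq(0,\infty)$,
\begin{equation}\label{eq:vigon}
\Pi_H(J)=(\Pi*\iota)(J),\qquad \Pi_D(J)=(\Pi*U)(-J),
\end{equation}
where $\Pi_D$ is the L\'evy measure of $D$. Together with the compensation formula and \eqref{eq:occ}, this yields for $s<S$ and $J\subseteq[S,\infty)$
\begin{equation}\label{eq:over}
\Pro_s(X_{\tau_S}\in J)\ge\E_s\int_0^{\tau_S}\Pi(J-X_t)\,dt=U_S\big(\Pi_H(J-\cdot)\big)(s).
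\end{equation}

\begin{lemma}\label{lem:supp}
Suppose that $X$ is not a subordinator and that $R:=\sup\supp\Pi>0$. Then $U$ and the law of $W$ have support $B\cap[0,\infty)$, and $\supp\Pi_H\supseteq B\cap(0,R]$. Moreover, $\supp\Pi_D$ contains every $z\in B\cap(0,\infty)$ with $\Pi((-\infty,-z])>0$.
\end{lemma}
\begin{proof}
The supports $\Sigma^+$ of $U$ and $\Sigma^-$ of $W$ are closed additive semigroups containing $0$. Let $A^+\subseteq\Sigma^+$ and $A^-\subseteq\Sigma^-$ be the supports of $\Pi_H$ and $\Pi_D$ in $(0,\infty)$. By \eqref{eq:vigon}, $A^\pm$ contains the positive points of $\pm\supp\Pi$, and
\begin{equation}\label{eq:euclid}
x\in A^\pm,\quad z\in\Sigma^\mp,\quad z<x\quad\Longrightarrow\quad x-z\in A^\pm .
\end{equation}
So it is enough to identify $\Sigma^\pm$. Let $d:=\inf(\Sigma^-\setminus\{0\})<\infty$. If $d=0$, then $\Sigma^-=[0,\infty)$. Hence $A^+\supseteq(0,R)$ and $\Sigma^+=[0,\infty)$.

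If $d>0$, then $D$ has no drift and $d=\min A^-$. By \eqref{eq:euclid}, $\Sigma^+$ misses $(0,d)$, so $H$ has no drift either. Subtracting multiples of $d$ moves any point of $A^+$ into $A^+\cap(0,d]\subseteq\{d\}$. Thus $d\in A^+\subseteq d\N$, and the same argument now gives $A^-\subseteq d\N$. Therefore $\Sigma^\pm=d\N_0$. The potential measure $U*\iota$ of $X$ has support $d\Z$, so $B=d\Z$.
\end{proof}

\subsection{Impulse control problems}\label{sec:control}
\begin{assumption}\label{ass}
The function $\gamma$ is continuous and nondecreasing. The function $h$ is continuous and nonnegative, and $x\mapsto\E_x\int_0^{\tau_y}h(X_t)\,dt$ is locally bounded for each $y$.
\end{assumption}
The last condition holds whenever $\hat h$ is locally bounded. The filtration is the usual augmentation of the one generated by $X$ and an independent uniform variable known at time $0$. This allows randomization, which by Lemma \ref{lem:cycle} does not change the value.

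A strategy started in $x$ consists of stopping times $0=\sigma_0\le\sigma_1\le\dots$ tending to infinity and $\mathcal F_{\sigma_n}$-measurable points $\xi_n\in B$ with $\xi_0=x$ and
\[
\xi_n\le\eta_n:=\xi_{n-1}+X_{\sigma_n}-X_{\sigma_{n-1}}\quad\text{on }\{\sigma_n<\infty\}.
\]
The controlled process is $Y_t=\xi_n+X_t-X_{\sigma_n}$ on $[\sigma_n,\sigma_{n+1})$.

\begin{defn}
A \emph{route} from $x$ to $z$ is a strategy started in $x$ and ended at an index $N\ge1$ such that $\{N\le n\}\in\mathcal F_{\sigma_n}$ for all $n$, $\xi_N=z$, and
\[
\E\Big(\sum_{n=1}^N\kappa(\xi_n)+\int_0^{\sigma_N}(1+h(Y_t))\,dt\Big)<\infty .
\]
It is a \emph{cycle} if $x=z$. For $\rho\in\R$ its \emph{net gain} is
\[
\Gamma_\rho:=\E\Big(\sum_{n=1}^N\big(\gamma(\eta_n)-\gamma(\xi_n)-K\big)-\int_0^{\sigma_N}(h(Y_t)+\rho)\,dt\Big)\in(-\infty,\infty].
\]
\end{defn}
Routes can be concatenated. Waiting for $\tau_z$ and then shifting to $z$ is a route from any $x$ to $z$.

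\begin{defn}\label{def:adm}
A strategy is \emph{admissible} if there are times $T_i\to\infty$ and routes to $0$ that follow it on $[0,T_i]$, such that the number of their later interventions plus $\int_{T_i}^{\sigma_N}(1+h(Y_t))\,dt$ has expectation $o(T_i)$.
\end{defn}
In words, the initial conditions can be restored at sublinear cost. This holds, for example, if $\E(\sum_{\sigma_n\le T}\kappa(\xi_n)+\int_0^Th(Y_t)\,dt)<\infty$ for all $T$ and $\liminf_T\E\kappa(Y_T)/T=0$. It plays the role of the transversality hypothesis in \cite[Theorem 4.1]{CS}.

\section{Connection of the Control Problem to Cycles and Martingales}\label{sec:cycles}
\subsection{Reduction to cycles}
\begin{lemma}\label{lem:cycle}
For $x\in B$ and $\rho\in\R$ the following are equivalent.
\begin{enumerate}[(i)]
\item The value for the starting point $x$ exceeds $\rho$.
\item Some cycle has $\Gamma_\rho>0$.
\item Some non-randomized cycle has $\Gamma_\rho>0$ and, for some $y$, satisfies $\xi_n<y$ for $n\le N$ and $Y_t<y$ for $t<\sigma_N$.
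\end{enumerate}
In particular, $v$ does not depend on $x$.
\end{lemma}
\begin{proof}
If an admissible strategy earns more than $\rho$, then the routes in Definition \ref{def:adm} have $\Gamma_\rho\to\infty$. Preceding them by a fixed route from $0$ to $x$ gives (ii).

Assume (ii), for a cycle based at $z$. By Fubini's theorem we may freeze the uniform variable. For $y>z$, end the cycle by a shift to $z$ at the first moment when the state, before any intervention at that moment, is at least $y$. Almost surely the new cycle equals the old one for large $y$. Its duration and costs are dominated by those of the old cycle, and its payoffs are nonnegative. Fatou's lemma gives (iii).

Assume (iii). Then $\E\sigma_N>0$, since a cycle of duration zero has net gain $-K\E N$. Move to the base point and repeat the cycle forever. By the renewal reward theorem \cite{As}, applied with truncated payoffs if their mean is infinite, this earns $\Gamma_0/\E\sigma_N>\rho$. The cycle in progress at time $T$ has expected duration and cost $o(T)$. Finishing it and moving to $0$ shows that the strategy is admissible.
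\end{proof}

\subsection{Verification}
For fixed $\rho$ put
\[
w_y(x):=\E_x\Big(\gamma(X_{\tau_y})-\int_0^{\tau_y}(h(X_t)+\rho)\,dt\Big),\qquad u_y:=w_y-\gamma .
\]
An $(s,S)$ strategy repeats a cycle with net gain $u_S(s)-K$. Hence
\begin{equation}\label{eq:th}
\vth\le\rho\iff u_S(s)\le K\ \text{ for all }s<S .
\end{equation}
In this case $w_y$ is finite, and by the strong Markov property it satisfies condition (b) below with equality.

\begin{lemma}\label{lem:ver}
Suppose that for every sufficiently large $y$ there is a real Borel function $w$ such that
\begin{enumerate}[(a)]
\item $w\ge w_y$ on $(-\infty,y)$,
\item $w(x)\ge\E_x\big(w(X_\tau)-\int_0^\tau(h(X_t)+\rho)\,dt\big)$ for all $x<y$ and all stopping times $\tau\le\tau_y$,
\item $(w-\gamma)(z)-(w-\gamma)(x)\le K$ for all $z\le x$.
\end{enumerate}
Then $v\le\rho$.
\end{lemma}
\begin{proof}
Take a cycle at $z$ that is bounded by $y$ as in Lemma \ref{lem:cycle} (iii), and put
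\[
M_n:=w(\xi_{n\wedge N})+\sum_{i=1}^{n\wedge N}\big(\gamma(\eta_i)-\gamma(\xi_i)-K\big)-\int_0^{\sigma_{n\wedge N}}(h(Y_t)+\rho)\,dt .
\]
Splitting at $\tau_0$ and using Assumption \ref{ass} shows $\E_x\int_0^{\tau_y}(1+h(X_t))\,dt\le\kappa(x)+\mathrm{const}$. So (a) gives $w\ge-C\kappa$ on $(-\infty,y)$ for some $C$, and $M$ is bounded below by an integrable variable. By (c), $w(\xi_n)+\gamma(\eta_n)-\gamma(\xi_n)-K\le w(\eta_n)$. By (b), $M$ is therefore a supermartingale. Fatou's lemma yields $w(z)+\Gamma_\rho\le w(z)$, and Lemma \ref{lem:cycle} applies.
\end{proof}

\subsection{The value for arbitrary data}
Occupation measures of the state and of the impulses were used for diffusions in \cite{HSZ}. To pass from such measures back to strategies we use Rost's theorem \cite{Ro} in the following form. Let $V$ be the potential measure of the transient L\'evy process $X$, and let $\alpha,\beta$ be probability measures with $\beta*V\le\alpha*V$. Then there is a randomized stopping time $\tau$ such that $X_\tau\sim\beta$ if $X_0\sim\alpha$.

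\begin{proof}[Proof of Theorem \ref{thm:value}]
Let $\mathcal R(m,g)$ be the expression in braces. Since $\widetilde{dg}=-\Delta\tilde g$, \eqref{eq:WH} shows that $m*\chi=g*\iota$ is equivalent to
\begin{equation}\label{eq:bal}
\Psi\,\tilde m=-\mu\,\widetilde{dg}.
\end{equation}

First let $v>\rho$. Take a cycle with $\Gamma_\rho>0$ and define
\[
m:=\frac{1}{\E\sigma_N}\E\int_0^{\sigma_N}\delta_{Y_t}\,dt,\qquad
g(z):=\frac{1}{\mu\,\E\sigma_N}\E\sum_{n=1}^N\one_{\{\xi_n\le z<\eta_n\}} .
\]
The sizes of the shifts add up to $X_{\sigma_N}-X_0$, so $g$ is a probability density by Wald's identity. Moreover $\mu\,dg=\E\sum_{n\le N}(\delta_{\xi_n}-\delta_{\eta_n})/\E\sigma_N$. Hence $\int\kappa\,(dg)^+<\infty$ and $\mu\TV(g)\le2\E N/\E\sigma_N$. Dynkin's formula between interventions and $\xi_N=\xi_0$ give
\[
\E\sum_{n=1}^N\big(e^{i\theta\eta_n}-e^{i\theta\xi_n}\big)=\Psi(\theta)\,\E\int_0^{\sigma_N}e^{i\theta Y_t}\,dt,
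\]
which is \eqref{eq:bal}. So the pair is balanced, and $\mathcal R(m,g)\ge\Gamma_0/\E\sigma_N>\rho$.

Conversely, let $(m,g)$ be balanced with $\mathcal R(m,g)>\rho$. Write the Jordan decomposition as $\mu\,dg=\lambda(\alpha-\beta)$, with probability measures $\alpha,\beta$ and $\lambda=\mu\TV(g)/2$. Let $P_t$ be the law of $X_t$ for $X_0=0$. Taking Fourier transforms and using \eqref{eq:bal}, we see that
\[
m-m*P_t=\lambda(\alpha-\beta)*\int_0^tP_r\,dr .
\]
Since $X$ drifts to infinity and $V$ is bounded on intervals of unit length, letting $t\to\infty$ gives $m=\lambda(\alpha*V-\beta*V)$ on bounded sets. Rost's theorem provides a stopping time $\tau$ leading from $\alpha$ to $\beta$. By the strong Markov property the occupation measure up to $\tau$ is $\alpha*V-\beta*V=m/\lambda$. In particular $\E\tau=1/\lambda$. The distribution function of $\alpha$ exceeds that of $\beta$ by $\mu g/\lambda\ge0$. So the quantile coupling gives a Markov kernel that carries $\beta$ to $\alpha$ and never moves upwards.

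Start in $\xi_0\sim\alpha$ and apply $\tau$ and this kernel alternately. Then all steps have the same law, and $\Pro(\xi_i\le z<\eta_i)=\mu g(z)/\lambda$. For large $M$ the identically distributed integrable variables
\[
Z_i:=\big(\gamma(\eta_i)-\gamma(\xi_i)\big)\wedge M-K-\int_{\sigma_{i-1}}^{\sigma_i}(h(Y_t)+\rho)\,dt
\]
have positive mean $2\epsilon$, because the mean without truncation is $(\mathcal R(m,g)-\rho)/\lambda$. By uniform integrability there is $L>0$ with $\E(|Z_i|;\xi_0>L)\le\epsilon$ for all $i$.

Now form the following cycle at $0$. Draw $\xi\sim\alpha$ and wait for $\tau_L$. If $\xi>L$, shift to $0$ and stop. Otherwise shift to $\xi$, perform $n$ of the above steps, wait until the state is nonnegative, and shift to $0$. As $\int\kappa\,d\alpha<\infty$, this is a cycle with $\Gamma_\rho\ge n\epsilon-C$, where $C$ does not depend on $n$. Lemma \ref{lem:cycle} gives $v>\rho$.
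\end{proof}

\section{Direct Solution via the Maximum Representation}\label{sec:direct}
In this section $\phi$ is a maximum representation. For a given $\rho$ we write $\psi:=\phi-\rho$, so that $u_y=U_y\psi$ by \eqref{eq:rep} and \eqref{eq:occ}. Put
\[
\cK(\rho):=\sup_{s<S}u_S(s),\qquad \phi_\infty:=\limsup_{|x|\to\infty}\phi(x).
\]

\begin{lemma}\label{lem:att}
Let $\rho>\phi_\infty$. Then $\cK(\rho)$ is finite. It is positive if and only if $\rho<\sup\phi$, and then it is attained. If $\vth>\phi_\infty$, then $\cK(\vth)=K$.
\end{lemma}
\begin{proof}
The function $\psi^+$ is bounded with compact support, and $U$ charges every neighbourhood of $0$. This gives finiteness and the statement on positivity.

Choose $a<b$ with $\psi<0$ outside $(a,b)$. For $s<a<S$ we have $u_S(s)\le\E_su_S(X_{\tau_a})$. Hence only pairs with $a\le s<S\le b$ matter, which settles attainment on $\Z$. On $\R$, a positive value $u_S(s)$ does not decrease if $S$ is moved to the next zero of $\psi$, to the right if $\psi(S)>0$ and to the left if $\psi(S)<0$. On the compact set $\{a\le s\le S\le b,\ \psi(S)=0\}$, the map $(s,S)\mapsto u_S(s)$ is continuous by dominated convergence.

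Finally, $\cK$ is convex and hence continuous on $(\phi_\infty,\infty)$. The last claim follows from \eqref{eq:th}.
\end{proof}

\subsection{Sufficiency}
Let $X$ start in $0$, let $\tau\le\tau_l$ be a stopping time, and let $k$ be Borel and bounded on left half-lines. Define
\[
\Lambda_\tau k(x):=\E\int_0^{\tau_l}\Big(k(x+\overline X_t)-\one_{\{t\ge\tau\}}\,k\big(x+\sup_{\tau\le r\le t}X_r\big)\Big)dt .
\]
This is continuous if $k$ is continuous. It is nonnegative if $k$ is nonnegative and nondecreasing, which is the observation behind the method of \cite{CSa,CS}. The two suprema agree from time $\tau_l$ on. So the strong Markov property gives $\Lambda_\tau k(x)=U_yk(x)-\E\,U_yk(x+X_\tau)$ for all $y\ge x+l$. With \eqref{eq:occ} we obtain
\begin{equation}\label{eq:Lhat}
\Lambda_\tau\hat j(x)=\E\int_0^\tau j(x+X_t)\,dt .
\end{equation}
For $k=-\psi\one_{[S,\infty)}$ and $y\ge S$ we have $w_S=w_y+U_yk$. Therefore
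\begin{equation}\label{eq:defect}
w_S(x)-\E\Big(w_S(x+X_\tau)-\int_0^\tau(h(x+X_t)+\rho)\,dt\Big)=\Lambda_\tau k(x).
\end{equation}

\begin{lemma}\label{lem:exc}
Let $k$ be continuous and bounded on left half-lines. If \eqref{C2} holds, then $\Lambda_\tau k\ge0$ for all $\tau$ as above. If \eqref{C2} fails, then $\Lambda_\tau k(x)<0$ for some $x$ and some exit time $\tau$ from a bounded neighbourhood of $0$.
\end{lemma}
\begin{proof}
Let $k_t(x):=t^{-1}(k(x)-e^{-t}\E k(x-D_t))$. Since $W\sim D_{\mathbf e}$, we have
\[
\widehat{k_t}(x)=\frac1t\int_0^te^{-r}\,\E k(x-D_r)\,dr .
\]
So \eqref{eq:Lhat} and Fubini's theorem give
\[
\frac1t\int_0^te^{-r}\,\E\big[(\Lambda_\tau k)(x-D_r)\big]\,dr=\E\int_0^\tau k_t(x+X_r)\,dr .
\]
Under \eqref{C2} the right side is nonnegative, and we let $t\to0$. If $k_t(x)<0$ for some $t$ and $x$, then by continuity the right side is negative when $\tau$ is the exit time from a small neighbourhood of $0$. So $\Lambda_\tau k$ is negative somewhere.
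\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit} (i) and (ii)]
In (ii), Lemma \ref{lem:att} shows that $\vth$ is attained and that $S$ is well defined. The functions $u=u_S$ and $k$ are continuous. Apply Lemma \ref{lem:ver} with $w=w_S$ and $y\ge S$. Condition (a) holds as $k\ge0$. Condition (b) follows from \eqref{eq:defect} and Lemma \ref{lem:exc}. Condition (c) is \eqref{C1}.

In (i) we may assume $\rho=\vth<\infty$. There are $-\infty\le a\le b\le\infty$ such that $\psi$ is nonpositive and nondecreasing on $(-\infty,a)$, nonnegative on $[a,b)$, and nonpositive and nonincreasing on $[b,\infty)$. Given $y$, put $S:=b\wedge y$ and $a':=a\wedge y$, and take $w=w_S$, with $w_{-\infty}:=\gamma$. If $S=y$, then (a) and (b) hold with equality. Otherwise they hold because $k$ is nonnegative and nondecreasing.

For (c), write $w-\gamma=U_{a'}\psi+U(\psi\one_{[a',S)})$. The first term is nondecreasing, since $\psi\one_{(-\infty,a')}$ is. The second term takes values in $[0,K]$. On $[a',\infty)$ this follows from \eqref{eq:th}, and on $(-\infty,a')$ from the strong Markov property at $\tau_{a'}$. This gives (c).
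\end{proof}

\subsection{Necessity}
\begin{lemma}\label{lem:jump}
If $u_S(s)=K$ and $\Pro_s(\psi(X_{\tau_S})>0)>0$, then $v>\rho$.
\end{lemma}
\begin{proof}
There is an interval $[c,c')$ on which $\psi>0$ and which $X_{\tau_S}$ hits with positive probability. Start in $s$ and wait for $\tau_S$. If $X_{\tau_S}\in[c,c')$, continue until $\tau_{c'}$. Then shift to $s$. This cycle has net gain $u_S(s)-K+\E_s(u_{c'}(X_{\tau_S});X_{\tau_S}\in[c,c'))>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit} (iii)]
Assume $v=\rho$. By Lemma \ref{lem:att} there are $s<S'$ with $u_{S'}(s)=K$. Lemma \ref{lem:supp} and \eqref{eq:over} show that $X_{\tau_{S'}}$ hits every nonempty open subset of $[S',\infty)$ with positive $\Pro_s$-probability. By Lemma \ref{lem:jump}, $\psi\le0$ on $[S',\infty)$. So $S\le S'$ and $u(s)\ge u_{S'}(s)$. Hence $u(s)=\max u=K$, and every maximizer of $u$ is an optimal restarting point.

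Let $F$ be a compact neighbourhood of a point $x$, and let $\sigma$ be the first entry time into $F$. Then $\Pro_s(\sigma\le\tau_S)>0$. For $x\ge S$ this follows from \eqref{eq:over}. For $x<S$ it follows from \eqref{eq:occ} and Lemma \ref{lem:supp}.

Suppose $u(z)>u(x)+K$ for some $z<x$. Then $u(x)<0$, so $x<S$. Choose $F\subset(z,S)$ with $u(z)>u+K$ on $F$. Modify the $(s,S)$ cycle by one additional shift to $z$ at time $\sigma$ if $\sigma<\tau_S$. By the strong Markov property its net gain becomes
\[
\E_s\big(u(z)-u(X_\sigma)-K;\ \sigma<\tau_S\big)>0 .
\]
This contradicts Lemma \ref{lem:cycle}, so \eqref{C1} holds.

Suppose \eqref{C2} fails. Take $x$ and $\tau$ from Lemma \ref{lem:exc}, and choose $F$ with $\Lambda_\tau k<0$ on $F$. On $\{\sigma\le\tau_S\}$, let the process run from time $\sigma$ for the further time $\tau$, computed from its later increments. Then wait until it is at least $S$ and shift to $s$. By \eqref{eq:defect} the net gain becomes $-\E_s(\Lambda_\tau k(X_\sigma);\sigma\le\tau_S)>0$, again a contradiction.
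\end{proof}

\subsection{Secondary peaks}
All counterexamples behind Theorem \ref{thm:class} come from the next result, which holds for every $X$. It says that $(s,S)$ strategies fail if the process can jump from the main peak of $\phi$ across a valley onto a lower peak. For sets, $A<J$ means that every point of $A$ is less than every point of $J$.

\begin{proposition}\label{prop:peak}
Let $\phi_\infty<r<\sup\phi$, and let $A$ be the closure of $\{\phi>r\}$. Suppose there are compact intervals $J_1,J_2$ with $A<J_1<J_2$ such that $\phi<r$ on $J_1$ and $\phi=r$ on $J_2$. Suppose also that for every $x\in A$ the set $J_1-x$ meets $\supp U$ and the set $J_2-x$ meets $\supp\Pi_H$. Then $v>\vth$ for some $K>0$.
\end{proposition}
\begin{proof}
Choose $b<c$ such that $A\subset(-\infty,b)$, $[b,c)$ is a neighbourhood of $J_1$, and $[c,\infty)$ is a neighbourhood of $J_2$. Choose a continuous $j$ with $0\le j\le(r-\phi)\one_{[b,c)}$ and $j>0$ on $J_1$. Let $M:=\max\phi-r$. There is a compact $L\supseteq A\cup[b,c]$ such that for all small $\epsilon>0$
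\begin{equation}\label{eq:peak}
\psi:=\phi-(r-\epsilon)\le M\one_A-j+\epsilon\one_L .
\end{equation}
Let $C:=\sup U\one_L$. The continuous function $Uj$ is positive on $A$, so it is at least some $c_1>0$ there. The strong Markov property of $H$ at its first entry into $A$ gives $Uj\ge(c_1/C)\,U\one_A$ everywhere.

Put $\rho:=r-\epsilon$ and $K:=\cK(\rho)\ge\cK(r)>0$, so that $\vth\le\rho$. By Lemma \ref{lem:att} there are $s<S$ with $u_S(s)=K$. By \eqref{eq:peak}, for small $\epsilon$,
\[
U_S\one_A(s)\ge c_0:=\cK(r)/(2M).
\]
If $S\ge c$, then \eqref{eq:peak} also gives
\[
K=u_S(s)\le u_b(s)-Uj(s)+\epsilon C\le K-c_0c_1/C+\epsilon C,
\]
which is false for small $\epsilon$. So $S<c$, and $\psi>0$ on an open neighbourhood $J\subset[S,\infty)$ of $J_2$. We have $\Pi_H(J-x)>0$ for all $x\in A$, and $U_S\one_A(s)>0$. Thus $\Pro_s(X_{\tau_S}\in J)>0$ by \eqref{eq:over}, and Lemma \ref{lem:jump} gives $v>\rho$.
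\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit} (iv)]
If the conclusion fails, there are points $x_1<x_2$ to the right of the largest maximum point with $\phi(x_1)<\phi(x_2)=\max_{[x_1,\infty)}\phi$. By Lemma \ref{lem:supp}, Proposition \ref{prop:peak} applies with $r=\phi(x_2)$ and $J_i=\{x_i\}$.
\end{proof}

\section{The Optimal Restarting Point}\label{sec:restart}
In \cite[Theorem 6.6]{CS} the left root of $\phi-v$ is given as an optimal restarting point when $H$ is a special subordinator and $X$ is not compound Poisson. This needs to be corrected.

\begin{proposition}
Let $B=\R$, let $\phi$ be a quasi-concave maximum representation, and let $\{\phi>v\}=(a,S)$ be bounded and nonempty. If $\Pi((S-a,\infty))>0$, then the $(a,S)$ strategy is not optimal.
\end{proposition}
\begin{proof}
Take $\rho=v$. Then $u_S\le K$ everywhere and $u_S=0$ on $[S,\infty)$. By \eqref{eq:vigon}, $\lambda:=\Pi_H((S-a,\infty))>0$. The Markov property of $H$ and $\psi(a)=0$ give
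\[
u_S(a)\le\E\int_0^t\psi^+(a+H_r)\,dr+K\,\Pro(H_t<S-a)\le o(t)+Ke^{-\lambda t}\qquad(t\to0).
\]
Hence $u_S(a)<K$.
\end{proof}
The proposition applies, for example, to $\gamma=0$, $h(x)=x^2$ and a positive drift plus exponentially distributed upward jumps. Here $H=X$ is a special subordinator.

\section{Discussion of the assumptions}\label{sec:disc}
\subsection{On admissibility}
Some restriction on the strategies is needed even for concave $\phi$. Take $X_t=t$, $\gamma(x)=x$ and $h(x)=|x|/2$, start in $0$, and shift to $-3^n$ at time $n\ge1$. Up to a time in $[n,n+1)$ the payoff exceeds $3^n$ and the costs are at most $\frac34 3^n+Kn+1$. So the average reward is infinite.

In inventory control this kind of borrowing is the only obstruction. The truncation in the next proof follows the idea of the comparison theorem in \cite{HYZ}.

\begin{proposition}
Let $\gamma(x)=Cx$ with $C\ge0$, and let $h$ be nonincreasing on some half-line $(-\infty,a]$. Then no strategy with $\liminf_T C\,\E Y_T^-/T=0$ earns more than $v$, whether it is admissible or not.
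\end{proposition}
\begin{proof}
The payoff up to time $T$ is $C(X_T-Y_T)\le C(X_T+Y_T^-)$. By Lemma \ref{lem:cycle} and Wald's identity, $v$ is $C\mu$ plus the value for $C=0$. So it suffices to show for $C=0$ that the expected reward up to time $T$ is at most $vT+o(T)$. We may assume that these rewards are finite and that $a$ is at most the starting point $x$.

Fix $b<a$ and control a second process $Z$, started in $x$, by two rules. At each intervention of $Y$, shift $Z$ to $Y\vee b$ if this lowers it. In addition, shift $Z$ to $Y\vee b$ whenever $Z\ge a$ and $Z>Y$. Then $Y\le Z$, with equality when $Z\ge a$. Hence $h(Z)\le h(Y)$.

Before each additional shift, and not before the previous one, there is a moment with $Z\le b$. So the additional shifts require rises of $X$ by $a-b$ over non-overlapping time intervals. Their number is dominated by a renewal process with interarrival time $\inf\{t:X_t-\inf_{r\le t}X_r\ge a-b\}$. Its rate $\epsilon_b$ tends to $0$ as $b\to-\infty$.

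Let $\kappa_y(z):=\E_z\int_0^{\tau_y}(1+h(X_t))\,dt$, which is nonincreasing in $z$ for $y\le a$. Let $Z'$ follow the $(b-1,b)$ strategy from $b-1$. Since $Z'<b$ and $Z$ is never shifted below $b$, we have $Z'\le Z$. Thus
\[
\E\kappa_a(Z_T)\le\E\kappa_b(Z'_T)+\kappa_a(b)=o(T),
\]
because $\E\kappa_b(Z_T')$ is the expected remaining duration and running cost of the current cycle of $Z'$. So following $Z$ up to time $T$ and returning to $x$ via $a$ gives a cycle, with expected extra duration and cost $o(T)$. By Lemma \ref{lem:cycle} it has $\Gamma_v\le0$. The expected reward of $Y$ is therefore at most $(v+K\epsilon_b)T+o(T)$. Let $b\to-\infty$.
\end{proof}

\subsection{On a single restarting point}
In \cite[Theorem 4.5]{CS} the value for general data is identified with the best average reward of a cycle that starts in a point $s$, stops at a time $\tau$ with $X_\tau\ge s$, and returns to $s$. The following example shows that this cannot replace Theorem \ref{thm:value}.

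Let $X$ jump by $+2$ at rate $2$ and by $-1$ at rate $1$. Let $\gamma=0$, and let $h$ be $M$ on the odd and $0$ on the even integers. Start in $0$, shift down by $1$ after each downward jump, and shift to $0$ on reaching $2$. This repeats a cycle with exponential moments and no running costs, and it intervenes only at jump times. So $v\ge-3K$.

For a cycle with a single shift, let $T_e$ and $T_o$ be the expected times spent in even and odd states. These are also the expected numbers of jumps from even to odd and from odd to even. If $s$ is odd, then $T_e\le T_o$. If $s$ is even and $p$ is the probability of at least one jump, then $T_e\le T_o+p$. With probability $p/3$ the first jump leads to $s-1$, where stopping is forbidden, so $T_o\ge p/9$. In both cases $T_e\le10T_o$. The average reward is thus at most $-M/11$, which is less than $v$ if $M>33K$. Interpolating $h$ linearly gives the same conclusion with real restarting points.

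\section{Applications and Examples}\label{sec:appl}
We now prove Theorem \ref{thm:class}. We use the theorem of Ibragimov \cite{Ib} and its lattice version \cite{KG}: the convolution of a unimodal law with a log-concave law is unimodal. By truncation and passage to the limit, convolution with a log-concave law then preserves quasi-concavity of bounded continuous functions, and quasi-convexity of nonnegative continuous functions. Arguments of this type appear in inventory theory in \cite{Po}.

\subsection{General $\gamma$ and $h$}
Let $\omega$ be smooth with compact support (on $\Z$: finitely supported). Put $\check\omega:=\omega-\mathcal A\omega$, where $\mathcal A$ is the generator of $-D$. This function is bounded, has a bounded continuous derivative, and vanishes to the left of $\supp\omega$. By the resolvent identity,
\begin{equation}\label{eq:inv}
\E\check\omega(x-W)=\omega(x).
\end{equation}

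\begin{lemma}\label{lem:bump}
Let $0<a<b$ with $a\in\supp U$ and $b\in\supp\Pi_H$. There is a smooth $\omega\ge0$, supported in $[-b,2b]$ (on $\Z$: in $\{0,b\}$), with the following property. If a maximum representation satisfies $\phi\le c+\epsilon\omega$ for some $c\in\R$ and $\epsilon>0$, with equality on $\supp\omega$, then $v>\vth$ for some $K$. The same holds for the translates of $\omega$.
\end{lemma}
\begin{proof}
Take $0<3\eta<\min(a,b-a,1)$. Let $\omega$ be the sum of two nonnegative smooth bumps. The first is supported in $[-\eta,\eta]$ and has the value $2$ at $0$. The second is supported in $[b-2\eta,b+2\eta]$, is at most $1$, and equals $1$ on $[b-\eta,b+\eta]$. Apply Proposition \ref{prop:peak} with $r=c+\epsilon$, $J_1=[a-\eta,a+\eta]$ and $J_2=[b-\eta,b+\eta]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class} (i)]
Let $X$ be skip-free upwards and $\rho=\vth<\infty$. For $z<x\le y$ we have $X_{\tau_x}=x$ under $\Pro_z$, so $u_y(z)-u_y(x)=u_x(z)\le K$. For $x>y$ we have $u_y(x)=0$ and $u_y\le K$. So Lemma \ref{lem:ver} applies with $w=w_y$. The formula follows from \eqref{eq:occ}, since $U(dz)=dz/\mu$ by Wald's identity.

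Now suppose that $X$ is not skip-free upwards. Then there are $a,b$ as in Lemma \ref{lem:bump}. If $X$ is not a subordinator, this follows from Lemma \ref{lem:supp}. If it is, then $H=X$ has jumps and is not a multiple of a Poisson process, so it has a drift or two different jump sizes. Take $\gamma$ linear and $h=\sup\check\omega-\check\omega$. By \eqref{eq:phi} and \eqref{eq:inv}, $\phi=\mathrm{const}+\omega$, and Lemma \ref{lem:bump} applies.
\end{proof}

\subsection{Inventory control}
\begin{proof}[Proof of Theorem \ref{thm:class} (ii)]
Let $\gamma(x)=Cx$ and let $h$ be quasi-convex. Then $h$ is monotone near $-\infty$. So if $\hat h$ were infinite at one point, it would be infinite to the left of that point, contrary to Assumption \ref{ass}. By quasi-convexity and dominated convergence, $\hat h$ is continuous. Thus $\phi=C\mu-\hat h$.

If $X$ is skip-free upwards, use part (i). If $X$ is skip-free downwards, then \eqref{eq:vigon} shows that $W$ is zero, exponential or geometric. Its law is log-concave, so $\phi$ is quasi-concave and Theorem \ref{thm:crit} (i) applies.

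Now let $X$ be skip-free in neither direction, so that Lemma \ref{lem:supp} applies. We first construct a quasi-convex cost that increases on an interval where its transform is flat. For $z>0$ let $T:=\inf\{t:D_t\ge z\}$, and put
\[
F(x):=\Pro(T<\mathbf e,\ D_T\le x),\qquad h_0:=1+\one_{(-\infty,0)}+F .
\]
By the lack of memory of $\mathbf e$ we have $\E F(x-W)=\Pro(z\le W\le x)$. Therefore
\[
\hat h_0(x)=2-\Pro(W\le x,\ W<z).
\]
This function is nonincreasing and eventually constant. By the compensation formula, the support of $dF$ contains every point of $\supp\Pi_D$ that exceeds $z$. On $\Z$ this also holds for the point $z$ itself.

On $\Z$, take $z=1$, $h_1:=h_0$, $I:=\{0,1,2\}$, $a=1$ and $b=2$. Since $\Pi_D$ charges $1$ and $2$, the function $h_1$ is strictly increasing on $I$. Moreover, $\hat h_1$ attains its minimum on all of $I$.

On $\R$, take $0<z<z'$ with $z'\in\supp\Pi_D$, and $0<2\zeta<\min(z,z'-z)$. Let $h_1$ be the convolution of $h_0$ with a smooth probability density that is positive exactly on $(-\zeta,\zeta)$. Then $h_1$ is nonincreasing on $(-\infty,\zeta]$ and nondecreasing on $[\zeta,\infty)$. On $I:=[z'-\zeta/2,z'+\zeta/2]$ we have $h_1'>0$ and $\hat h_1=\min\hat h_1$. By Lemma \ref{lem:supp} we may take $a<b$ in Lemma \ref{lem:bump} arbitrarily small.

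In both cases a translate of the function in Lemma \ref{lem:bump}, again called $\omega$, is supported in $I$. For small $\epsilon>0$ the function $h_2:=h_1-\epsilon\check\omega$ equals $h_1$ to the left of $I$, and it is positive and increasing on $I$. With $x_1:=\max I$, define
\[
h(x):=h_2(x)\ \ (x\le x_1),\qquad h(x):=\max_{[x_1,x]}h_2\ \ (x>x_1).
\]
Then $h$ is bounded, continuous, positive and quasi-convex. Since $W\ge0$, \eqref{eq:inv} gives $\hat h\ge\hat h_1-\epsilon\omega$, with equality on $(-\infty,x_1]$. Hence
\[
\phi\le C\mu-\min\hat h_1+\epsilon\omega,
\]
with equality on $I$. Lemma \ref{lem:bump} gives $v>\vth$ for some $K$.
\end{proof}

\subsection{Optimal harvesting}
\begin{proof}[Proof of Theorem \ref{thm:class} (iii)]
Here $\phi(x)=\mu\,\E\gamma'(x+O)$. If $\chi$ is log-concave, then $\phi$ is quasi-concave and Theorem \ref{thm:crit} (i) applies.

Let $\chi$ not be log-concave. Then $\Pi_H\ne0$, so $R>0$ and Lemma \ref{lem:supp} applies. We claim that there are points $x_0<x_1<x_2$ with $x_2-x_0<R$ and a bounded, continuous, quasi-concave $q$, nondecreasing on $(-\infty,x_1]$, such that $\Phi(x):=\E q(x+O)$ satisfies
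\begin{equation}\label{eq:shape}
\Phi(x_0)>\Phi(x_2)=\max_{[x_1,\infty)}\Phi>\max\Big(\Phi(x_1),\lim_{x\to\infty}\Phi(x)\Big).
\end{equation}
Given the claim, put
\[
\gamma'(x):=q(x)-M\min\big((x_0-x)^+,1\big)+M',
\]
where $M>0$ and $M'$ makes $\gamma'$ positive. This function is quasi-concave, and $\phi=\mu(\Phi+M')$ on $[x_0,\infty)$. Fix $\eta>0$ in $B$ with $x_2-x_0+\eta\le R$. As $0\in\supp\chi$, for large $M$ we have $\phi\le\phi(x_2)-1$ on $(-\infty,x_0-\eta]$. Proposition \ref{prop:peak} now applies with $r=\phi(x_2)$ and $J_i=\{x_i\}$.

To prove the claim on $\R$, take a centred normal density $\nu$ for which $p(x):=\E\nu(x+O)$ is not log-concave. This is possible because weak limits of log-concave laws are log-concave. The function $\ell:=p'/p$ is real analytic and is not nonincreasing. Since $O\ge0$, it satisfies $\ell\le\nu'/\nu$, so $\ell(x)\to-\infty$ as $x\to\infty$. Choose $x^*$ with $\ell(x^*)<\lambda:=\max_{[x^*,\infty)}\ell$. Let $x_1$ be the last point with $\ell(x_1)=\lambda$, and take $x_0\in(x^*,x_1)$ with $x_1-x_0<R$. Put
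\[
q_\epsilon(x):=\nu(x)-(\lambda-\epsilon)\int_{-\infty}^x\nu(z)\,dz,\qquad\Phi_\epsilon(x):=\E q_\epsilon(x+O).
\]
For $\epsilon>0$ the derivative $q_\epsilon'=\nu\,(\nu'/\nu-\lambda+\epsilon)$ changes sign once and is positive on $(-\infty,x_1]$. Also $\Phi_\epsilon'=p\,(\ell-\lambda+\epsilon)$. By analyticity, $\Phi_0$ is strictly decreasing on $[x^*,\infty)$. Moreover $\Phi_\epsilon\to\Phi_0$ uniformly, and $\Phi_\epsilon'(x_1)>0$. So for small $\epsilon$ the maximum of $\Phi_\epsilon$ on $[x_1,\infty)$ is attained at some $x_2>x_1$ close to $x_1$, and \eqref{eq:shape} holds.

On $\Z$, the masses $\chi(j)$ are positive exactly for $0\le j<R$. Let $t\ge1$ be minimal with $\chi(t)^2<\chi(t-1)\chi(t+1)$, so that $t+1<R$. Put $\lambda:=\chi(t)/\chi(t-1)$ and $q:=(\lambda+\epsilon)\one_{[0,\infty)}-\one_{[1,\infty)}$. Then
\[
\Phi(1-j)-\Phi(-j)=(\lambda+\epsilon)\chi(j-1)-\chi(j).
\]
As $\epsilon\downarrow0$, this has a negative limit for $j=t+1$ and for $j=0$. It is positive for $j=t$, at most $\epsilon$ for $1\le j\le t$, and zero for $j<0$. So for small $\epsilon$, \eqref{eq:shape} holds with $x_0=-t-1$, $x_1=-t$ and some $x_2\in(-t,0]$.
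\end{proof}

If $X$ has a Gaussian component, then $\delta>0$ and $\chi$ has an atom at $0$. It is then log-concave only if there are no upward jumps. Within this class, the spectrally negative harvesting model of \cite{CS} is therefore exactly the case in which $(s,S)$ strategies suffice for all S-shaped payoffs as in (iii).

\end{document}
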